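\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{On large deviations and intersection exponents\\ of three-dimensional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotics of the Brownian intersection exponents $\xi(k,\lambda)$ in $\mathbb R^3$. As $k+\lambda\to\infty$, in any ratio, $\xi(k,\lambda)$ is equivalent to an explicit function, given by an optimal partition of the sphere into two caps. When $k$ and $\lambda$ are comparable, the correction is negative and of order exactly $k^{2/3}$. In particular, $2k-\xi(k,k)\asymp k^{2/3}$. We also find the leading term for any number of packets. Finally, we prove an entropic repulsion result: two large packets conditioned to avoid each other occupy complementary circular cones at most scales, and are close in relative entropy to a mixture of independent tilted Brownian motions.
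\end{abstract}

\section{Introduction}

The intersection exponent $\xi(k,\lambda)$ describes the polynomial decay of the probability that a packet of $k$ Brownian paths avoids an independent packet of $\lambda$ paths. Simple random walks have the same exponents \cite{BL90a}, and $\xi(1,1)$ determines the dimension of the set of cut points \cite{L96}. In the plane, Lawler, Schramm and Werner \cite{LSW01} used conformal invariance to prove
\begin{equation}\label{eq:LSW}
\xi_{\rm plane}(k,\lambda)=\frac{\big(\sqrt{24k+1}+\sqrt{24\lambda+1}-2\big)^2-4}{48}.
\end{equation}
Much less is known in three dimensions. One has $\xi(1,2)=1$ and $\frac12<\xi(1,1)<1$, and the extension to real $\lambda$ is strictly concave and analytic \cite{L91,L98,GLLLL}. To our knowledge, no other value has been found, and no formula is known for large packets even to leading order.

In this article we treat these exponents as large deviation rates for dense clouds of paths. Our starting point is the work of Li and Zhuang \cite{LZ22}, who computed the exponential cost for two independent random interlacements to be disjoint in a large box. They showed that the optimal strategy is for the weaker one to leave the box. They asked whether such conditioned clouds resemble independent tilted processes, and pointed to the lack of results for simple random walks; see \cite{CN20,Bo24} for related work. Two packets that cross the same annulus cannot leave it, so they have to share space. We find how they do so and what it costs.

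Here is the setting. Take $p\ge2$ packets of $k_1,\dots,k_p$ independent Brownian motions in $\mathbb R^3$ with generator $\Delta$. Each path starts uniformly on the unit sphere $\Sp$ and is stopped on reaching radius $e^n$. Let $\cN_n$ be the event that paths of different packets do not meet, and set
\[
\xi(k_1,\dots,k_p)=-\lim_{n\to\infty}\frac1n\log\PP[\cN_n].
\]
The limit exists: the supremum of this probability over starting points is submultiplicative, and Harnack's inequality compares it with $\PP[\cN_n]$.

For a nonempty open set $D\subset\Sp$, let $\mu(D)$ be the principal Dirichlet eigenvalue of the spherical Laplacian, and let $\alpha(D)\ge0$ solve $\alpha(\alpha+1)=\mu(D)$. Define
\begin{equation}\label{eq:Phi}
\Phi(k_1,\dots,k_p)=\inf\Big\{\sum_{i=1}^pk_i\,\alpha(D_i):\ D_1,\dots,D_p\subset\Sp\text{ open, nonempty and disjoint}\Big\}.
\end{equation}
For two packets, symmetrization shows that complementary caps are optimal. Thus
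\[
\Phi(k,\lambda)=\min_{0<\vartheta<\pi}\big(k\,\alpha_\vartheta+\lambda\,\alpha_{\pi-\vartheta}\big),
\]
where $\alpha_\vartheta$ is the smallest positive $\alpha$ for which the Legendre function $P_\alpha(\cos\vartheta)$ vanishes. The Friedland--Hayman inequality $\alpha_\vartheta+\alpha_{\pi-\vartheta}\ge2$, proved in \cite{FH76}, gives $\Phi(k,k)=2k$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k,\lambda$ be positive integers.
\begin{itemize}
\item[(1).] As $k+\lambda\to\infty$, we have $\xi(k,\lambda)/\Phi(k,\lambda)\to1$. If $\lambda/k\to\infty$, both quantities are equivalent to $\lambda/(2\log(\lambda/k))$.
\item[(2).] For every $B\ge1$ there are $c,C>0$ such that, whenever $1/B\le\lambda/k\le B$,
\[
\Phi(k,\lambda)-Ck^{2/3}\le\xi(k,\lambda)\le\Phi(k,\lambda)-ck^{2/3}.
\]
\end{itemize}
In particular, $2k-Ck^{2/3}\le\xi(k,k)\le2k-ck^{2/3}$ for all $k\ge1$.
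\end{theorem}

By \cite{BL90a}, the theorem also gives the exponents of simple random walk on $\mathbb Z^3$. It can be compared with \eqref{eq:LSW}. The leading term of \eqref{eq:LSW} is $\frac12(\sqrt k+\sqrt\lambda)^2$, which is the value of the analogue of \eqref{eq:Phi} on the circle. Its correction is negative and of order $k^{1/2}$. Heuristically, in dimension $d$ the two packets interpenetrate in a layer of width $k^{-1/d}$, and this layer contributes $k^{(d-1)/d}$.

The leading term can be found for any number of packets.

\begin{theorem}\label{thm:many}
Fix $p\ge2$. If $k\to\infty$ and $k_i/k\to b_i\in(0,\infty)$ for each $i$, then
\[
\xi(k_1,\dots,k_p)/k\to\Phi(b_1,\dots,b_p).
\]
\end{theorem}

Our last result describes two packets under the conditioning. Write points as $e^t\theta$, with $t\in\mathbb R$ and $\theta\in\Sp$, and measure time along a path $W$ by the scale-invariant clock $\int|W_s|^{-2}ds$. Let $\nu^i_j$ be the occupation measure of packet $i$ in $[j,j+1]\times\Sp$, divided by the size of the packet and shifted to $[0,1]\times\Sp$.

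For a cap $D$, let $f_D$ be its positive ground state, normalized in $L^2$ of the uniform probability measure $d\theta$. Put $\pi_D=f_D^2\,dt\,d\theta/(2\alpha(D)+1)$. Let $\mathcal O_b$ be the set of pairs $(\pi_{D_1},\pi_{D_2})$, where $D_1,D_2$ are complementary caps attaining $\Phi(1,b)$. For a potential $V\ge0$, let $P_V$ be the law of one stopped path, weighted by $\exp(-\int V)$ and normalized.

\begin{theorem}\label{thm:shape}
Let $k\to\infty$ with $\lambda/k\to b\in(0,\infty)$, and write $\QQ_n=\PP[\,\cdot\mid\cN_n]$.
\begin{itemize}
\item[(1).] Let $\mathcal U$ be a weak neighborhood of $\mathcal O_b$ and let $\delta>0$. For all large $k$,
\[
\lim_{n\to\infty}\QQ_n\Big[\#\{0\le j<n:(\nu_j^1,\nu_j^2)\notin\mathcal U\}>\delta n\Big]=0.
\]
\item[(2).] For all large $k$ and $n\ge n_0(k)$, there is a finite mixture $\mathbb M$ of product laws $P_{V_1}^{\otimes k}\otimes P_{V_2}^{\otimes\lambda}$ such that the relative entropy satisfies $H(\QQ_n\mid\mathbb M)\le C(b)k^{2/3}n$.
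\end{itemize}
\end{theorem}

By contrast, $H(\QQ_n\mid\PP)$ is of order $kn$. Theorem~\ref{thm:shape} thus answers, for packets of Brownian paths, a form of the questions of \cite{LZ22} on tilting and independence.

We now outline the proofs and say where the ingredients come from. The inequality $\xi\le\Phi$ is elementary: confine the packets to disjoint cones. Estimates of the exponents through harmonic measure go back to \cite{BL90b}. To gain $k^{2/3}$, we let the cones overlap by an angle $\delta$. This saves $k\delta$, and by Jensen's inequality the remaining intersections cost at most $k^2\delta^4$.

For the converse, we divide space into blocks of relative size $\eps$ and give each block to the packet that visits it most. Every other visit can be paired with a visit by a different packet, and each pair intersects with probability bounded below. This replaces the interaction by a sum over colorings, in each of which the paths are independent and move in a killing potential. The dichotomy is inspired by the two types of good boxes in \cite{LZ22}, which follows \cite{S17}.

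Carleman's differential inequality \cite{C33}, used as in the monotonicity formula of \cite{ACF84}, then reduces the problem to the sphere. There we need a version of \eqref{eq:Phi} with soft walls. That strong competition leads to optimal partitions is known in elliptic theory \cite{CTV03,CL07}. The new estimate, Proposition~\ref{prop:peierls}, has the sharp error $O(\eps)$ and a remainder that pays for the entropy of the coloring on all dyadic scales. It allows the choice $\eps\asymp k^{-1/3}$.

Several questions remain open. We do not prove that $(\Phi-\xi)/k^{2/3}$ converges. We expect that it does, and that the limit is given by the surface tension between two half-space Brownian interlacements. We also do not prove that individual conditioned paths converge in law to Brownian motions in a cone.

Section~\ref{sec:2} collects notation and three estimates for a single path. Section~\ref{sec:3} contains the coarse-graining, and Section~\ref{sec:4} studies the partition problem. The theorems are proved in Section~\ref{sec:5}. Constants $c,C$ are positive and may change from line to line. They may depend on $p$ and $B$, but never on $k$, $\lambda$, $n$ or $\eps$. Other dependence is indicated.

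\section{Notation and some useful results}\label{sec:2}

We call $t$ the \emph{height} of the point $e^t\theta$. With the clock introduced above, Brownian motion becomes the diffusion $X$ on the cylinder $\mathbb R\times\Sp$ with generator
\[
\mathcal L=\partial_t^2+\partial_t+\Delta_{\Sp}.
\]
Time will refer to this clock, and distances to the product metric. On $\Sp$, areas $|\cdot|$, integrals and $L^2$ norms $\|\cdot\|$ refer to the uniform probability measure. We take $n$ to be an integer and put
\[
a(x)=\sqrt{x+1/4}-1/2,
\]
so that $\alpha(D)=a(\mu(D))$.

Write $\mu(v)$ and $\alpha(v)$ for the values on a cap of area $v$, with $\mu(1)=0$. The function $\alpha$ blows up at $0$. By Hadamard's formula, it is $C^1$ on $(0,1)$ with negative derivative. We use the spherical Faber--Krahn inequality \cite{Sp73,FH76}: for $0\le g\in H^1(\Sp)$ with $g\neq0$,
\begin{equation}\label{eq:FK}
\|\nabla g\|^2\ge\mu\big(|\{g>0\}|\big)\,\|g\|^2.
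\end{equation}
If $|\{g>0\}|<1$, equality holds only for multiples of ground states of caps \cite{BZ88}. Set
\[
\varphi(b)=\Phi(1,b)=\min_{0<v<1}\big(\alpha(v)+b\,\alpha(1-v)\big).
\]
Since $\alpha(1/2)=1$, we have $\varphi(b)\le1+b$. Hence for $b\in[1/B,B]$ the minimizers lie in a compact subset of $(0,1)$.

\begin{lemma}\label{lem:cone}
Let $D\subset\Sp$ be a smooth domain with nonempty boundary and normalized ground state $f_D$. Let $\varrho$ be the uniform law on a closed disc in $D$. Let $Q_D$ be the Doob transform of $X$ by $e^{\alpha(D)t}f_D(\theta)$, started at height $0$ from $\varrho$. Under $Q_D$, the height and the angle are independent diffusions with generators
\[
\partial_t^2+(2\alpha(D)+1)\partial_t\qquad\text{and}\qquad\Delta_{\Sp}+2\nabla\log f_D\cdot\nabla.
\]
The angle stays in $D$ and has invariant law $f_D^2\,d\theta$. For every event $E$ of one path stopped at height $n$,
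\begin{equation}\label{eq:cone}
\PP[E]\ge c(D,\varrho)\,e^{-\alpha(D)n}\,Q_D[E].
\end{equation}
\end{lemma}

\begin{proof}
The function $e^{\alpha(D)t}f_D$ is $\mathcal L$-harmonic in $\mathbb R\times D$ and vanishes on the boundary. This gives the generator. The density of $Q_D$ with respect to $\PP$ is at most $C(D,\varrho)e^{\alpha(D)n}$.
\end{proof}

Any open set can be approximated from inside by smooth ones. Applying \eqref{eq:cone} to each path, we obtain
\begin{equation}\label{eq:easy}
\xi(k_1,\dots,k_p)\le\Phi(k_1,\dots,k_p).
\end{equation}

For a potential $V$ on the cylinder, let $z(V)=\EE[\exp(-\int V(X_s)\,ds)]$, where the integral runs until height $n$ is reached. The next lemma is Carleman's inequality with the radial derivative retained.

\begin{lemma}\label{lem:carleman}
Let $V\ge-1/8$ be bounded and measurable, and vanish unless $1\le t\le n-1$. There is a positive $C^1$ function $f(t,\theta)$, with $\|f(t)\|=1$ for all $t$, such that
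\[
z(V)\le C\exp\Big(-\int_1^{n-1}a(G(t))\,dt\Big),\qquad G(t)=\int_{\Sp}\big(|\nabla f|^2+Vf^2\big)+\|\partial_tf\|^2.
\]
Here $\nabla$ is the spherical gradient and $C$ is universal.
\end{lemma}

\begin{proof}
Let $u(t,\theta)$ be the expectation defining $z(V)$ for the path started at $(t,\theta)$. The time to reach height $n$ has a finite exponential moment of order $1/8$. So $u$ is finite, and $u\le C$ for $t\ge n-1$. It solves $\mathcal Lu=Vu$, and belongs to $W^{2,q}_{\rm loc}$ for all $q<\infty$.

Write $u=m(t)f$ with $m=\|u(t)\|$. We have $\int f\partial_tf=0$ and $\int f\partial_t^2f=-\|\partial_tf\|^2$. Testing the equation against $f$ therefore gives $m''+m'=Gm$. Hence $Y=m'/m+1/2$ satisfies
\[
Y'+Y^2=G+1/4\ge1/8.
\]
In the ball $\{t<1\}$ of $\mathbb R^3$, the function $u$ is bounded and harmonic. So $m'(0)\ge0$ and $Y(0)\ge1/2$. It follows that $Y>0$ on $[0,n)$. Then
\[
Y'/Y+2Y=(G+1/4)/Y+Y\ge2\sqrt{G+1/4},
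\]
that is, $(\log(m\sqrt Y))'\ge a(G)$.

Integrate this from $0$ to $n-\frac12$, and note that $a(G)\ge0$ at heights where $V$ vanishes. At height $n-\frac12$ we have $m^2Y=mm'+m^2/2\le C$, by the gradient estimate for harmonic functions. Finally, $z(V)\le m(0)$.
\end{proof}

Let $K$ be a compact connected subset of the cylinder of diameter at most $3\eps$, with $\eps$ small. Let $U$ be its open $\eta\eps$-neighborhood, where $\eta\in(0,1]$. An \emph{excursion} is a path started at a point of $K$, stopped on leaving $U$, and conditioned on its exit point. The \emph{capacity} of a subset of $U$ is its Newtonian capacity in $\mathbb R^3$ after the dilation that brings $K$ to the unit sphere.

\begin{lemma}\label{lem:exc}
The following hold uniformly in $K$, $\eps$ and the endpoints.
\begin{itemize}
\item[(1).] Let $\Gamma$ be a compact set within distance $\eta\eps/2$ of $K$, of capacity at least $\kappa\eps$. An excursion hits $\Gamma$ with probability at least $c(\eta,\kappa)$.
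\item[(2).] Two independent excursions meet with probability at least $c(\eta)$.
\item[(3).] The time $T$ that an excursion spends in $K$ satisfies $\EE T\le C(\eta)\eps^2$. Moreover, $\EE e^{s\eps^{-2}T}\le e^{C(\eta)s}$ for $0\le s\le c(\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
An excursion is a Doob transform by a positive harmonic function in $U$. By Harnack's inequality, this function varies by a factor of at most $C(\eta)$ on the $\frac34\eta\eps$-neighborhood $U'$ of $K$. Until it leaves $U'$, the excursion therefore has a density bounded above and below with respect to Brownian motion.

Between points within distance $\eta\eps/2$ of $K$, the Green function of $U'$ is at least $c(\eta)/\eps$. The last-exit formula gives (1). A Brownian path in $\mathbb R^3$ has positive capacity almost surely \cite{MP10}. By scaling, an initial piece of the first excursion can then serve as $\Gamma$ with probability at least $c(\eta)$, which gives (2).

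On $K\times K$, the Green function of the excursion is at most $C(\eta)$ divided by the distance. This bounds $\EE T$ for every starting point, and Khas'minskii's lemma completes (3).
\end{proof}

We will use the following standard consequence of the strong Markov property. Take finitely many pairs $(K,U)$, where the sets $U$ have disjoint closures contained in $\{0<t<n\}$. Cut a path each time it hits some $K$, and again when it next leaves the corresponding $U$. Given all the remaining pieces, including their endpoints, the pieces cut out are independent excursions.

\section{The coarse-graining procedure}\label{sec:coarse}\label{sec:3}

Identify $\Sp$ with the surface of the unit cube by radial projection. The images of the dyadic squares of the six faces will be called \emph{squares}, and side lengths are measured on the cube. Fix a small dyadic $\eps$, and call the squares of side $\eps$ \emph{cells}. In each cell choose two closed subsquares of side $\eps/8$, at distance at least $\eps/8$ from each other and from the boundary of the cell. We call them the even and odd \emph{pads}.

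Divide the heights $[1,n-1]$ into consecutive intervals of length $\eps$. The product of such an interval with $\Sp$ is a \emph{slab}, and its product with a cell is a \emph{block}. The \emph{column} $K_x$ of a block $x$ is the product of its interval with one of its pads. We use the even pad in even slabs and the odd pad in odd slabs.

Distinct columns are at distance at least $c\eps$. So, for a small universal $\eta$, their $\eta\eps$-neighborhoods $U_x$ have disjoint closures. The purpose of alternating the pads is that every height in $[1,n-1]$ meets a column above every cell.

A \emph{coloring} $\sigma$ assigns a color $\sigma_x\in\{1,\dots,p\}$ to each block. For a small constant $\gamma>0$, define
\[
V_i^\sigma=\gamma\eps^{-2}\sum_{x:\,\sigma_x\ne i}1_{K_x},\qquad
A_\sigma=\sum_{i=1}^p\ \sum_{X\text{ in packet }i}\int V_i^\sigma(X_s)\,ds,
\]
and
\[
Z_\sigma=\EE[e^{-A_\sigma}]=\prod_{i=1}^pz(V_i^\sigma)^{k_i},\qquad Z=\sum_\sigma Z_\sigma.
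\]
Let $\sigma^*$ be the random coloring that gives each block $x$ to the packet with the most excursions from $K_x$ to $\partial U_x$. Ties go to the smallest index.

\begin{proposition}\label{prop:cg}
If $\gamma$ is a sufficiently small universal constant, then
\[
\PP[\cN_n]\le\EE\big[1_{\cN_n}e^{A_{\sigma^*}}\big]\le Z.
\]
\end{proposition}

\begin{proof}
The first inequality holds because $A_{\sigma^*}\ge0$. Let $\cG$ be generated by the pieces of all paths outside the excursions. Then $\sigma^*$ is $\cG$-measurable. So is the total number $M$ of excursions made by a packet in blocks not of its color.

In each block, take a maximal family of disjoint pairs of excursions belonging to different packets. The unpaired excursions of the block all come from one packet, so there are at least $M/2$ pairs in total. Given $\cG$, the pairs are independent. Lemma~\ref{lem:exc}(2) yields
\[
\PP[\cN_n\mid\cG]\le e^{-cM}.
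\]

Given $\cG$, the variable $A_{\sigma^*}$ is a sum of $M$ independent terms of the form $\gamma\eps^{-2}T$. Lemma~\ref{lem:exc}(3) and Jensen's inequality give
\[
\EE[e^{2A_{\sigma^*}}\mid\cG]\le e^{C\gamma M},\qquad\EE[e^{-A_{\sigma^*}}\mid\cG]\ge e^{-C\gamma M}.
\]
By Cauchy--Schwarz, for small $\gamma$,
\[
\EE[1_{\cN_n}e^{A_{\sigma^*}}\mid\cG]\le e^{-cM/2+C\gamma M/2}\le\EE[e^{-A_{\sigma^*}}\mid\cG].
\]
Take expectations and use $e^{-A_{\sigma^*}}\le\sum_\sigma e^{-A_\sigma}$.
\end{proof}

We keep this $\gamma$ fixed from now on.

\section{Basic properties of the partition problem}\label{sec:4}

Consider one slab, so that a coloring is a coloring of the cells of $\Sp$. Let $V_i$ be the corresponding potential on $\Sp$, and let $S_i$ be the union of the cells of color $i$. Put
\[
\cE_i(g)=\int\big(|\nabla g|^2+V_ig^2\big),
\]
and write $\cE_{i,Q}(g)$ for the same integral over a square $Q$.

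Suppose that $Q$ has side $2^j\eps$ and contains a cell not of color $i$. Then
\begin{equation}\label{eq:poincare}
\frac1{|Q|}\int_Qg^2\le C(j+1)^2\,\cE_{i,Q}(g).
\end{equation}
For $j=0$, this is Poincar\'e's inequality together with the potential on the pad. For general $j$, follow the chain of squares from that cell to $Q$. The averages of $g$ on consecutive squares differ by at most $C\|\nabla g\|_{L^2(Q)}$, and \eqref{eq:poincare} follows. Summing the case $j=0$ over cells gives
\begin{equation}\label{eq:outside}
\int_{\Sp\setminus S_i}g^2\le C\eps^2\,\cE_i(g).
\end{equation}

When $p=2$, call a square \emph{mixed} if it contains cells of both colors. Let $\cT$ be the total number of mixed squares of all sizes. The following is the key estimate.

\begin{proposition}\label{prop:peierls}
Let $p=2$, $b\in[1/B,B]$ and $\eps\le c$. For every coloring and all nonnegative $f_1,f_2\in H^1(\Sp)$ of norm $1$,
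\[
s:=a(\cE_1(f_1))+b\,a(\cE_2(f_2))-\varphi(b)\ \ge\ c\eps^2\cT-C\eps.
\]
\end{proposition}

\begin{proof}
Since $\cT\le C\eps^{-2}$, we may assume that $s<1$. Then $\cE_i(f_i)\le C$.

\emph{Step 1: truncation at one level.} Let $\Lambda$ be a large constant and let $h\in[\Lambda\eps,1/4]$. Put
\[
e_i=\cE_i(f_i\wedge h),\qquad w=|\{f_1\le h,\ f_2\le h\}|.
\]
We claim that
\begin{equation}\label{eq:level}
s\ge c(e_1+e_2+w)-Ch.
\end{equation}

Let $v_i=|\{f_i>h\}|$. We have $\|(f_i-h)_+\|^2\ge1-2h$, so \eqref{eq:FK} gives
\[
\cE_i(f_i)\ge e_i+\|\nabla(f_i-h)_+\|^2\ge e_i+(1-2h)\mu(v_i).
\]
Thus $e_i\le C$ and $\mu(v_i)\le C$. In particular, $v_i\ge c_0$ for some $c_0>0$ independent of $\Lambda$. On bounded subsets of $[0,\infty)$ we have $c\le a'\le1$, whence
\begin{equation}\label{eq:level2}
a(\cE_i(f_i))\ge\alpha(v_i)+ce_i-Ch.
\end{equation}

Now let $v_i'=|\{f_i>h\}\cap S_i|$. Then $v_1'+v_2'\le1-w$. Applying \eqref{eq:outside} to $f_i\wedge h$ gives
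\[
0\le v_i-v_i'\le C\Lambda^{-2}e_i.
\]
For large $\Lambda$, this is at most $c_0/4$. The numbers $v_i$, $v_i'$ and $1-v_1'$ then all lie in $[c_0/2,1-c_0/2]$, where $-C\le\alpha'\le-c$. Hence
\[
\alpha(v_i)\ge\alpha(v_i')-C\Lambda^{-2}e_i,\qquad\alpha(v_2')\ge\alpha(1-v_1')+cw.
\]
Insert these bounds in \eqref{eq:level2} and use $\alpha(v_1')+b\,\alpha(1-v_1')\ge\varphi(b)$. Fixing $\Lambda$ large enough, we obtain \eqref{eq:level}. The choice $h=\Lambda\eps$ shows that $s\ge-C\eps$.

\emph{Step 2: counting the mixed squares.} Let $N_j$ be the number of mixed squares of side $r=2^j\eps$. The total number of squares with $\Lambda r>1/4$ is bounded. For the other sizes, take $h=\Lambda r$ in Step 1, and let $Q$ be a mixed square of side $r$.

If $f_i>h$ on at least a quarter of $Q$ for some $i$, then \eqref{eq:poincare} gives $\cE_{i,Q}(f_i\wedge h)\ge cr^2/(j+1)^2$. Otherwise, at least half of $Q$ lies in $\{f_1\le h,\ f_2\le h\}$. Summing over $Q$ and using \eqref{eq:level}, we find
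\[
N_j\le C(j+1)^2r^{-2}(e_1+e_2+w)\le C(j+1)^2\big(4^{-j}\eps^{-2}s_++2^{-j}\eps^{-1}\big).
\]
Therefore $\cT\le C\eps^{-2}s_++C\eps^{-1}$. Since $s_+\le s+C\eps$, the proof is complete.
\end{proof}

For general $p$, we need only a qualitative version.

\begin{lemma}\label{lem:compact}
Fix $b_1,\dots,b_p>0$. As $\eps\to0$, uniformly over colorings and nonnegative $f_i$ of norm $1$,
\[
\sum_ib_i\,a(\cE_i(f_i))\ge\Phi(b_1,\dots,b_p)-o(1).
\]
\end{lemma}

\begin{proof}
Take a sequence along which the left side is bounded. Along a subsequence, each $f_i$ converges weakly in $H^1$ and strongly in $L^2$ to some $g_i$. By \eqref{eq:outside}, $\int f_if_j\le C\eps$ for $i\ne j$, so $g_ig_j=0$. By lower semicontinuity, it suffices to show that $\sum_ib_i\,a(\|\nabla g_i\|^2)\ge\Phi(b_1,\dots,b_p)$.

Let $g_i^\tau$ be $g_i$ smoothed by the heat semigroup for time $\tau$. The functions $(g_i^\tau-\sum_{j\ne i}g_j^\tau)_+$ are continuous and have disjoint positivity sets. They converge to $g_i$ in $H^1$ as $\tau\to0$. Use these positivity sets in \eqref{eq:Phi}.
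\end{proof}

The next lemma is the stability statement needed for Theorem~\ref{thm:shape}. Here $[0,1]\times\Sp$ is divided into slabs colored with two colors, and $\cE_i$ refers to the slab containing the height $t$.

\begin{lemma}\label{lem:stable}
Consider a sequence of such colorings with $\eps\to0$, and of weights $b_1=1$, $b_2\to b$. Let $f_1,f_2$ be nonnegative $C^1$ functions with $\|f_i(t)\|=1$ for all $t$, and put $G_i=\cE_i(f_i(t))+\|\partial_tf_i\|^2$. Suppose that
\[
\limsup\int_0^1\sum_ib_i\,a(G_i)\,dt\le\varphi(b).
\]
Then there are a subsequence and complementary caps $D_1,D_2$ attaining $\varphi(b)$ such that:
\begin{itemize}
\item $f_i(t)\to f_{D_i}$ in $L^2$, uniformly in $t$;
\item $G_i\to\mu(D_i)$ in measure;
\item the union of the blocks of color $1$ converges in measure to $[0,1]\times D_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:peierls}, the function $g(t)=\sum_ib_i\,a(\cE_i(f_i(t)))-\varphi(b)$ is at least $-o(1)$, uniformly in $t$. So the hypothesis forces both $g$ and $a(G_i)-a(\cE_i(f_i))$ to tend to $0$ in $L^1[0,1]$.

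Let $E=\{g\le1\}$ and $y_i=\|\partial_tf_i\|$. On $E$, we have $a(G_i)-a(\cE_i(f_i))\ge c\min(y_i^2,y_i)$. The measure of $E^c$ tends to $0$, and so does $\int_{E^c}a(G_i)$, while $y_i\le a(G_i)+1/2$. Hence $\int_0^1y_i\to0$.

Choose heights $t_0$ with $g(t_0)\to0$. As in Lemma~\ref{lem:compact}, along a subsequence $f_i(t_0)\to g_i$ in $L^2$, where $g_1g_2=0$ and
\[
a(\|\nabla g_1\|^2)+b\,a(\|\nabla g_2\|^2)\le\varphi(b).
\]
By \eqref{eq:FK} and its equality case, $g_i=f_{D_i}$ for an optimal pair of complementary caps. Since $\int_0^1 y_i\to0$, the convergence holds uniformly in $t$.

Lower semicontinuity now gives $G_i\ge\mu(D_i)-o(1)$ uniformly in $t$. Together with the hypothesis, this yields convergence in measure. Finally, \eqref{eq:outside} shows that $|D_i\setminus S_i|\to0$ uniformly for $t\in E$, which is the last claim.
\end{proof}

We end with two estimates for small discs.

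\begin{lemma}\label{lem:disc}
Let $D$ be a disc of radius $\eps\to0$ in $\Sp$. Then
\[
\alpha(D)\le\frac C\eps,\qquad\alpha(\Sp\setminus\overline D)\le\frac{1+o(1)}{2\log(1/\eps)}.
\]
For every $\gamma'>0$, the lowest eigenvalue of $-\Delta_{\Sp}+\gamma'\eps^{-2}1_D$ is at least $(2\log(1/\eps)+C(\gamma'))^{-1}$.
\end{lemma}

\begin{proof}
The first bound follows by scaling. Let $\vartheta$ be the distance to the center of $D$, and let $g=-2\log\sin(\vartheta/2)$ outside $D$. There $\Delta_{\Sp}g=1$. The test function $g(\eps)-g$ has energy $2\log(1/\eps)+O(1)$ and squared norm $(1+o(1))(2\log(1/\eps))^2$. Since $a(x)\le x$, this gives the second bound.

Extend $g$ to $D$ by the function $c_1-c_2\vartheta^2$ that makes it $C^1$. Then $0\le g\le2\log(1/\eps)+C$ everywhere, and $|\Delta_{\Sp}g|\le C\eps^{-2}$ in $D$. For $C(\gamma')$ large, $u=2\log(1/\eps)+C(\gamma')-g$ is positive and satisfies
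\[
(-\Delta_{\Sp}+\gamma'\eps^{-2}1_D)u\ge1\ge\frac u{2\log(1/\eps)+C(\gamma')}.
\]
A positive supersolution bounds the lowest eigenvalue from below.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:many} and \ref{thm:shape}}\label{sec:5}

We first bound the non-intersection probability from below.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(2)]
Take an optimal pair of caps, and increase the radius of the first by a small $\delta>0$. Call the resulting caps $D_1,D_2$, with ground states $f_1,f_2$. Then
\[
k\,\alpha(D_1)+\lambda\,\alpha(D_2)\le\Phi(k,\lambda)-ck\delta.
\]
On $O=D_1\cap D_2$ we have $f_i\le C\delta$, and everywhere $|\nabla f_i|\le C$. Let $Q_i=Q_{D_i}$, started from the uniform law $\varrho_i$ on a fixed small disc about the center of $D_i$.

Let $q_n$ be the probability under $Q_1\otimes Q_2$ that the two paths do not meet before they are stopped at height $n$. Applying Jensen's inequality once for each packet gives
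\[
Q_1^{\otimes k}\otimes Q_2^{\otimes\lambda}[\cN_n]\ge q_n^{k\lambda}.
\]
We will prove that, for $\delta\le\delta_0(B)$,
\begin{equation}\label{eq:pair}
\limsup_{n\to\infty}-\frac1n\log q_n\le C\delta^4.
\end{equation}
By \eqref{eq:cone}, this implies $\xi(k,\lambda)\le\Phi(k,\lambda)-ck\delta+Ck^2\delta^4$. The choice $\delta=c'k^{-1/3}$, with $c'$ small, then gives the claim for every $k\ge1$.

We start with a hitting estimate. For a ball $J$ of radius $\delta$ centered in $\mathbb R\times O$,
\begin{equation}\label{eq:hit}
Q_i[X\text{ hits }J]\le C\delta^3.
\end{equation}
Indeed, $\varrho_i\le Cf_i^2d\theta$, and the Green function of the height is at most $1$. By Lemma~\ref{lem:cone}, the expected occupation density of $X$ is at most $Cf_i^2$. Apply Dynkin's formula to a smooth cutoff that equals $1$ on $J$ and vanishes outside the doubled ball $2J$. The hitting probability is then at most
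\[
C\int_{2J}\big(\delta^{-2}f_i^2+\delta^{-1}f_i|\nabla f_i|\big)\le C\delta^3.
\]

Let $R\ge2$, $\beta>0$ and $c_1>0$ be constants to be chosen, and put $L=\lfloor c_1\delta^{-4}\rfloor$. Let $D_i^\beta$ be the set of points of $D_i$ at distance at least $\beta$ from its boundary. Run both paths until height $L$, and require that:
\begin{itemize}
\item[(a)] neither path goes below height $-R$;
\item[(b)] the paths do not meet;
\item[(c)] the first path visits $\mathbb R\times O$ only at heights in $[R,L-R]$;
\item[(d)] path $i$ arrives at height $L$ with its angle in $D_i^\beta$.
\end{itemize}
Condition (a) fails with probability at most $2e^{-R}$. Condition (d) fails with probability at most $C\beta^3$, because $f_i^2d\theta$ is invariant and the angle is independent of the height.

The paths can meet only in $\mathbb R\times O$, and a unit length of this set is covered by $C\delta^{-2}$ balls as in \eqref{eq:hit}. So the probability that (a) holds and one of (b), (c) fails is at most
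\[
C(L+R)\,\delta^{-2}\,\delta^6+CR\,\delta^{-2}\,\delta^3.
\]
Choose $R$ large, $\beta$ and $c_1$ small, and then $\delta_0<\beta/2$ small. Conditions (a)--(d) then hold together with probability at least $1/2$.

Next, continue each path to height $L+1$, requiring it to stay above height $L-1$ with its angle in $D_i^{\beta/2}$. By the interior Harnack inequality, the resulting sub-probability law of its arrival angle is at least $c\varrho_i$. We call the two steps together a \emph{stage}. Restricted to a successful stage, the joint law of the arrival angles dominates $c\,\varrho_1\otimes\varrho_2$. By the Markov property, $j$ consecutive stages succeed with probability at least $c^j$.

On this event the paths are disjoint. The first path visits $\mathbb R\times O$ only during the first step of a stage, at heights in $[R,L-R]$ relative to that stage. The second path visits those heights only during the same step, and (b) applies. Thus $q_n\ge c^{\lceil n/(L+1)\rceil}$, which proves \eqref{eq:pair}.
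\end{proof}

We turn to upper bounds on the probability.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(2)]
Since $\xi\ge0$, we may assume that $k$ is large. Let $b=\lambda/k$. Apply Lemma~\ref{lem:carleman} to $V_1^\sigma$ and $V_2^\sigma$, drop the radial derivatives, and apply Proposition~\ref{prop:peierls} at each height. This gives
\[
Z_\sigma\le C^k\prod_{\text{slabs}}\exp\big(-k\eps\varphi(b)+Ck\eps^2-c_2k\eps^3\cT\big),
\]
where $\cT$ is the number of mixed squares in the slab and $c_2>0$ is a constant.

A coloring of one slab is determined by saying, for each of the six faces and for each of the four children of each mixed square, whether it has color $1$, has color $2$, or is mixed. So there are at most $3^{6+4\cT}$ colorings with a given value of $\cT$.

Choose the dyadic number $\eps$ so that $5\le c_2k\eps^3<40$. Since $3^4<e^5$, the sum over the colorings of one slab is at most $C\exp(-k\eps\varphi(b)+Ck\eps^2)$. There are $(n-2)/\eps$ slabs, and therefore
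\begin{equation}\label{eq:Z}
\limsup_{n\to\infty}\frac1n\log Z\le-\Phi(k,\lambda)+Ck\eps+\frac C\eps\le-\Phi(k,\lambda)+Ck^{2/3}.
\end{equation}
Proposition~\ref{prop:cg} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By part (2), symmetry and a subsequence argument, it suffices to treat the case $\eps:=k/\lambda\to0$. Give the first packet a disc of radius $\eps\log^2(1/\eps)$. Then \eqref{eq:easy} and Lemma~\ref{lem:disc} show that
\[
\xi(k,\lambda)\le\Phi(k,\lambda)\le(1+o(1))\frac\lambda{2\log(1/\eps)}.
\]

For the converse, fix $\eta\in(0,1/4)$, and take $N=\lfloor(n-2)/\eps\rfloor$ consecutive slabs of thickness $\eps$ starting at height $1$. For each slab and each path of the first packet, let $x$ be the first point of the path at the middle height of the slab. Let $\Gamma$ be the piece of the path from $x$ until it leaves the Euclidean ball of radius $\eta\eps|x|/10$ about $x$.

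The Newtonian capacities of these pieces, divided by $\eps|x|$, are independent and almost surely positive. Their common law depends only on $\eta$. Choose $\kappa=\kappa(\eta)$ so that each is below $\kappa$ with probability at most $(2e)^{-1/\eta}$. Call a slab \emph{bad} if all of its $k$ pieces fall below $\kappa$. The probability that at least $\eta N$ slabs are bad is at most
\[
2^N(2e)^{-kN}\le e^{-kN}.
\]

Now condition on the first packet, and suppose that fewer than $\eta N$ slabs are bad. In each other slab choose a piece $\Gamma$ that does not fall below $\kappa$. Let $K$ consist of the points whose height is at least $\eta\eps$ inside the slab and whose angle is within $\eps$ of that of $x$. Let $U$ be the $\eta\eps/2$-neighborhood of $K$. These sets $U$ have disjoint closures.

Suppose that a path of the second packet makes $M$ excursions from the sets $K$. By Lemma~\ref{lem:exc}(1), its conditional probability of avoiding the first packet is at most $e^{-c(\eta)M}$. By Lemma~\ref{lem:exc}(3) and Jensen's inequality, as in Proposition~\ref{prop:cg}, its total probability of doing so is at most $z(\gamma'\eps^{-2}\sum_K1_K)$ for some $\gamma'=\gamma'(\eta)>0$. Lemmas~\ref{lem:carleman} and \ref{lem:disc} bound this by
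\[
C\exp\Big(-(1-\eta)(1-2\eta)N\eps\;a\Big(\frac1{2\log(1/\eps)+C(\eta)}\Big)\Big).
\]

Raise this to the power $\lambda$, add $e^{-kN}$, and let $n\to\infty$. Since $kN/n\to\lambda$ and $a(y)\sim y$ as $y\to0$, we obtain
\[
\xi(k,\lambda)\ge(1-3\eta-o(1))\frac\lambda{2\log(1/\eps)},
\]
uniformly in $k$. Finally, let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The upper bound is \eqref{eq:easy}. For the lower bound, take $\eps\asymp k^{-1/4}$. There are at most $\exp(Cnk^{3/4})$ colorings. By Lemmas~\ref{lem:carleman} and \ref{lem:compact}, each satisfies
\[
Z_\sigma\le C^k\exp\big(-(n-2)k\,(\Phi(b_1,\dots,b_p)-o(1))\big),
\]
where $o(1)$ refers to $k\to\infty$. Sum over $\sigma$ and apply Proposition~\ref{prop:cg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
We begin with (2), taking $\eps\asymp k^{-1/3}$ as in \eqref{eq:Z}. Put $\Theta=\log(Z/\PP[\cN_n])$. By \eqref{eq:easy} and \eqref{eq:Z}, we have $\Theta\le Ck^{2/3}n$ for large $n$. Proposition~\ref{prop:cg} says that
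\begin{equation}\label{eq:expA}
\EE_{\QQ_n}\big[e^{A_{\sigma^*}}\big]\le e^\Theta.
\end{equation}

Let $q_\sigma=\QQ_n[\sigma^*=\sigma]$. Let $\PP_\sigma=Z_\sigma^{-1}e^{-A_\sigma}\PP$, which is a product law of the required form, and set $\mathbb M=\sum_\sigma q_\sigma\PP_\sigma$. By convexity of relative entropy,
\begin{align*}
H(\QQ_n\mid\mathbb M)&\le\sum_\sigma q_\sigma\,H\big(\QQ_n[\,\cdot\mid\sigma^*=\sigma]\ \big|\ \PP_\sigma\big)\\
&=\EE_{\QQ_n}[A_{\sigma^*}]+\sum_\sigma q_\sigma\log\frac{Z_\sigma}{q_\sigma\PP[\cN_n]}\ \le\ 2\Theta.
\end{align*}
The last step applies Jensen's inequality to both terms. This proves (2).

For (1), take $\eps\asymp k^{-1/4}$. Below, $o(1)$ refers to $k\to\infty$, and $n\ge n_0(k)$. Let $\mathcal B$ be the event in the statement. By the proof of Theorem~\ref{thm:many}, we have $\Theta=o(1)kn$. So \eqref{eq:expA} shows that $A_{\sigma^*}\le o(1)kn$ with $\QQ_n$-probability tending to $1$ as $n\to\infty$.

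There are $e^{o(1)kn}$ colorings, and $\PP[\cN_n]\ge e^{-(\varphi(b)+o(1))kn}$. It is therefore enough to find $c_3>0$, independent of $k$, such that for every $\sigma$
\begin{equation}\label{eq:goal}
\EE[e^{-A_\sigma};\mathcal B]\le e^{-(\varphi(b)+c_3)kn}.
\end{equation}

Fix $\sigma$, and put $b_1=1$ and $b_2=\lambda/k$. For $1\le j\le n-2$, choose an optimal pair $(D_1,D_2)$ for which $[j,j+1]\times D_1$ is closest in measure to the union of the blocks of color $1$ in $[j,j+1]\times\Sp$. Let $\pi_j\in\mathcal O_b$ be the associated pair of measures.

For a pair of functions $F=(F^1,F^2)$ and a pair of measures $\nu$, write $\langle F,\nu\rangle=\sum_ib_i\nu^i(F^i)$. The set $\mathcal O_b$ is compact. Hence there are $\delta'>0$ and a finite set $\mathcal F$ of pairs of continuous functions bounded by $1$, containing $0$, with the following property. For all $\pi\in\mathcal O_b$ and $\nu\notin\mathcal U$, some $F\in\mathcal F$ satisfies $\langle F,\pi-\nu\rangle\ge\delta'$.

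On $\mathcal B$, some sequence $(F_j)$ in $\mathcal F$ thus satisfies $\sum_j\langle F_j,\pi_j-\nu_j\rangle\ge\delta\delta'n/2$. Let $\widehat F^i$ be the potential given by $F_j^i$ on $[j,j+1]\times\Sp$. For $0<\tau\le1/8$,
\begin{equation}\label{eq:tilt}
\EE[e^{-A_\sigma};\mathcal B]\le\sum_{(F_j)}\exp\Big(\tau k\sum_j\langle F_j,\pi_j\rangle-\frac{\tau k\delta\delta'n}2\Big)\prod_iz\big(V_i^\sigma+\tau\widehat F^i\big)^{kb_i}.
\end{equation}

Apply Lemma~\ref{lem:carleman} to the two potentials in \eqref{eq:tilt}. Let $f_1,f_2$ be the resulting functions, and let $G_i=\cE_i(f_i(t))+\|\partial_tf_i\|^2$. For $x\ge0$ and $|y|\le1/8$, we have $a(x+y)\ge a(x)+a'(x)y-Cy^2$. So the product in \eqref{eq:tilt} is at most
\[
C^k\exp\Big(-k\sum_j\big(\varphi(b)+s_j+\tau I_j-C\tau^2\big)\Big),
\]
where
\[
s_j=\int_j^{j+1}\sum_ib_i\,a(G_i)\,dt-\varphi(b),\qquad
I_j=\int_j^{j+1}\sum_ib_i\,a'(G_i)\int_{\Sp}\widehat F^if_i^2\,d\theta\,dt.
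\]

We have $s_j\ge-o(1)$ by Proposition~\ref{prop:peierls}, and $|I_j|\le C$. Note that $a'(\mu(D))=1/(2\alpha(D)+1)$. Lemma~\ref{lem:stable} therefore gives $s_0>0$ such that, for large $k$,
\[
s_j\le s_0\quad\Longrightarrow\quad|I_j-\langle F_j,\pi_j\rangle|\le\delta\delta'/8.
\]
Take $\tau$ small compared with $s_0$. Then, whether or not $s_j\le s_0$,
\[
s_j+\tau I_j\ge\tau\langle F_j,\pi_j\rangle-\tau\delta\delta'/8-o(1).
\]
Decrease $\tau$ so that $C\tau^2\le\tau\delta\delta'/8$. The sum in \eqref{eq:tilt} has at most $|\mathcal F|^n=e^{o(1)kn}$ terms. We obtain \eqref{eq:goal} with $c_3=\tau\delta\delta'/8$.
\end{proof}

\begin{remark}
For three equal packets, Theorem~\ref{thm:many} identifies $\lim_k\xi(k,k,k)/k$ with the value of the partition problem raised by Bishop \cite{B92} in the study of harmonic measure. The partition into three equal lunes gives the value $9/2$, and Bishop conjectured that it is optimal. His conjectured value is thus equivalent to the statement $\xi(k,k,k)\sim9k/2$.
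\end{remark}

\begin{thebibliography}{99}
\bibitem{ACF84} H. W. Alt, L. A. Caffarelli and A. Friedman. Variational problems with two phases and their free boundaries. \emph{Trans. Amer. Math. Soc.} 282 (1984).
\bibitem{B92} C. J. Bishop. Some questions concerning harmonic measure. In \emph{Partial Differential Equations with Minimal Smoothness and Applications}, IMA Vol. Math. Appl. 42, Springer, 1992.
\bibitem{Bo24} N. Bouchot. A confined random walk locally looks like tilted random interlacements. arXiv:2405.14329.
\bibitem{BZ88} J. E. Brothers and W. P. Ziemer. Minimal rearrangements of Sobolev functions. \emph{J. Reine Angew. Math.} 384 (1988).
\bibitem{BL90a} K. Burdzy and G. F. Lawler. Non-intersection exponents for Brownian paths. Part I. Existence and an invariance principle. \emph{Probab. Theory Related Fields} 84 (1990).
\bibitem{BL90b} K. Burdzy and G. F. Lawler. Nonintersection exponents for Brownian paths. II. Estimates and applications to a random fractal. \emph{Ann. Probab.} 18 (1990).
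\bibitem{CL07} L. A. Caffarelli and F. H. Lin. An optimal partition problem for eigenvalues. \emph{J. Sci. Comput.} 31 (2007).
\bibitem{C33} T. Carleman. Sur une in\'egalit\'e diff\'erentielle dans la th\'eorie des fonctions analytiques. \emph{C. R. Acad. Sci. Paris} 196 (1933).
\bibitem{CN20} A. Chiarini and M. Nitzschner. Entropic repulsion for the occupation-time field of random interlacements conditioned on disconnection. \emph{Ann. Probab.} 48 (2020).
\bibitem{CTV03} M. Conti, S. Terracini and G. Verzini. An optimal partition problem related to nonlinear eigenvalues. \emph{J. Funct. Anal.} 198 (2003).
\bibitem{FH76} S. Friedland and W. K. Hayman. Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions. \emph{Comment. Math. Helv.} 51 (1976).
\bibitem{GLLLL} Y. Gao, X. Li, Y. Li, R. Liu and X. Liu. A boundary Harnack principle and its application to analyticity of 3D Brownian intersection exponents. Preprint, 2024.
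\bibitem{L91} G. F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.
\bibitem{L96} G. F. Lawler. Hausdorff dimension of cut points for Brownian motion. \emph{Electron. J. Probab.} 1 (1996).
\bibitem{L98} G. F. Lawler. Strict concavity of the intersection exponent for Brownian motion in two and three dimensions. \emph{Math. Phys. Electron. J.} 4 (1998).
\bibitem{LSW01} G. F. Lawler, O. Schramm and W. Werner. Values of Brownian intersection exponents, II: Plane exponents. \emph{Acta Math.} 187 (2001).
\bibitem{LZ22} X. Li and Z. Zhuang. On large deviations and intersection of random interlacements. arXiv:2205.13953.
\bibitem{MP10} P. M\"orters and Y. Peres. \emph{Brownian Motion}. Cambridge University Press, 2010.
\bibitem{Sp73} E. Sperner, Jr. Zur Symmetrisierung von Funktionen auf Sph\"aren. \emph{Math. Z.} 134 (1973).
\bibitem{S17} A.-S. Sznitman. Disconnection, random walks, and random interlacements. \emph{Probab. Theory Related Fields} 167 (2017).
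\end{thebibliography}

\end{document}
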